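\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\COV}{\mathrm{COV}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\res}{\mathord{\upharpoonright}}

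\begin{document}

\title{Tall P-filters in ultrafilters, Martin's Axiom, and random reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E05, 03E17, 03E35, 03E55, 54D40}
\keywords{P-filter, tower, nowhere dense P-set, Martin's Axiom, weakly compact cardinal, square, random model}

\begin{abstract}
Let $\COV$ be the statement that every ultrafilter on $\om$ contains a tall P-filter, or equivalently, that $\om^*$ is covered by nowhere dense closed P-sets. Our results are the following:
\begin{itemize}
\item[(1)] If there is a weakly compact cardinal, then $\MA+\neg\CH+\COV$ holds in a ccc extension.
\item[(2)] A large cardinal is necessary: $\MA+\neg\CH+\COV$ implies that $\mf{c}$ is inaccessible in $L$. In the usual ccc extensions of $L$ satisfying $\MA+\neg\CH$, $\COV$ holds exactly when $\mf{c}$ is weakly compact in $L$.
\item[(3)] $\COV$ holds after adding at least $\om_2$ random reals to any model.
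\end{itemize}
The first and the third result solve two problems from a recent list of Dow and Guzm\'an. We also show that if $\mf{b}=\mf{d}$, then ``tall'' cannot be replaced by ``non-meager''.
\end{abstract}

\maketitle

\section{Introduction}

Ideals on $\om$ are assumed to be proper and to contain all finite sets, and ultrafilters are non-principal. For an ideal $\mc{I}$ we write $\mc{I}^+=\mc{P}(\om)\setminus\mc{I}$, and $\mc{I}^*$ is the dual filter. A {\em pseudounion} of a family $\mc{A}$ is a set $B$ such that $A\subseteq^*B$ for all $A\in\mc{A}$. The ideal $\mc{I}$ is a {\em P-ideal} if each of its countable subfamilies has a pseudounion in $\mc{I}$. It is {\em tall} if every infinite set has an infinite subset in $\mc{I}$, and it is {\em ccc} if the algebra $\mc{P}(\om)/\mc{I}$ is ccc. The same adjectives are applied to $\mc{I}^*$. A {\em tower} is a $\subseteq^*$-descending well-ordered sequence of infinite sets with no infinite pseudointersection. For the cardinal invariants $\mf{p},\mf{t},\mf{s},\mf{b},\mf{d}$ see \cite{Bl}.

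Every nonempty closed subset of $\om^*=\be\om\setminus\om$ has the form $\{\mc{U}:\mc{I}^*\subseteq\mc{U}\}$ for a unique ideal $\mc{I}$. This set is nowhere dense iff $\mc{I}$ is tall, and it is a P-set iff $\mc{I}$ is a P-ideal. Hence $\om^*$ is covered by nowhere dense closed P-sets iff
\[ \tag{$\COV$} \text{every ultrafilter contains a tall P-filter.}\]
We call an ultrafilter {\em P-remote} if it meets every tall P-ideal. Thus $\COV$ says that there are no P-remote ultrafilters.

The study of this statement began with the following result.

\begin{thm}\label{kmm} {\em (Kunen, van Mill, and Mills, see \cite{KMM})}
If $\ka$ is regular and uncountable, then no compact space of $\pi$-weight at most $\ka$ is covered by nowhere dense closed $P_\ka$-sets.
\end{thm}

In particular, $\COV$ fails under $\CH$. On the other hand, Balcar, Frankiewicz, and Mills \cite{BFM} proved that $\COV$ is consistent. Every tower generates a tall P-filter, and Brendle, Farkas, and Verner \cite{BFV} showed that under Near Coherence of Filters every ultrafilter even contains a tower.

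Towers cannot give $\COV$ under Martin's Axiom. There all towers have cofinality $\mf{c}$, so by Theorem \ref{kmm} some ultrafilter contains none. However, if $\mf{c}>\om_1$, then Theorem \ref{kmm} says nothing about general tall P-filters.

Recently Dow and Guzm\'an \cite{DG} proved that $\COV$ fails after adding fewer than $\aleph_\om$ Cohen reals to a model of $\CH$. Among their open problems are the next two. The first is an older problem, which they single out as very important.

\begin{que}\label{qma} (\cite[Problem 47]{DG})
Is $\COV$ consistent with $\MA+\neg\CH$?
\end{que}

\begin{que}\label{qrandom} (\cite[Problem 44]{DG})
Assume $\CH$ and let $l\in\om$. Does $\COV$ fail after adding $\om_l$ random reals?
\end{que}

In this paper we answer both questions.

In Section \ref{sources} we give two $\mathrm{ZFC}$ constructions of tall P-ideals. One starts from a family of fewer than $\min\{\mf{b},\mf{s}\}$ sets, and the other from a ccc ideal.

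In Section \ref{masec} we prove that if a weakly compact cardinal is made the continuum of a model of $\MA$ by ccc forcing, then every ultrafilter avoids an ideal of one of these two kinds. This answers Question \ref{qma} positively.

In Section \ref{squaresec} we construct P-remote ultrafilters from $\mf{p}=\mf{c}$ and a square sequence with a diamond. It follows that a positive answer to Question \ref{qma} requires a large cardinal, and that over $L$ weak compactness is exactly what is needed.

In Section \ref{randomsec} we show that adding at least $\om_2$ random reals forces $\COV$. So the answer to Question \ref{qrandom} is negative for every $l\geq 2$.

In Section \ref{nonmeager} we compare $\COV$ with the stronger statements about towers and non-meager P-filters considered in \cite{BFV} and \cite{KMZ}. Section \ref{questions} lists what remains open. In particular, we do not decide $\COV$ under $\mathrm{PFA}$.

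\section{Two sources of tall P-ideals}\label{sources}

For $\mc{A}\subseteq\mc{P}(\om)$ let
\[ \mc{A}^\perp=\big\{Y\subseteq\om:\forall\;A\in\mc{A}\;|Y\cap A|<\om\big\}.\]

\begin{definition}
An ultrafilter $\mc{U}$ {\em approaches} $\mc{A}$ if $\mc{U}\cap\mc{A}^\perp=\emptyset$. In topological terms, $\mc{U}$ lies in the closure of $\bigcup\{A^*:A\in\mc{A}\}$.
\end{definition}

\begin{fact}\label{perp}
If $\mc{A}$ is countable, then every countable subfamily of $\mc{A}^\perp$ has a pseudounion in $\mc{A}^\perp$.
\end{fact}
\begin{proof}
If $\mc{A}=\{A_n:n\in\om\}$ and $Y_n\in\mc{A}^\perp$ for all $n$, take $\bigcup_{n}\big(Y_n\setminus\bigcup_{i\leq n}A_i\big)$.
\end{proof}

Our first ideals consist of the sets which look separable to a given small family. For $\mc{X}\subseteq\mc{P}(\om)$, let $A\in\mc{J}(\mc{X})$ iff there are ultrafilters $\mc{S}_n$ ($n\in\om$) such that
\[ \big\{X\in\mc{X}:|X\cap A|=\om\big\}\subseteq\bigcup_{n\in\om}\mc{S}_n.\]

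\begin{lem}\label{small}
If $|\mc{X}|<\min\{\mf{b},\mf{s}\}$, then $\mc{J}(\mc{X})$ is either $\mc{P}(\om)$ or a tall P-ideal.
\end{lem}
\begin{proof}
Clearly $\mc{J}(\mc{X})$ contains the finite sets and is closed under subsets and finite unions.

As $|\mc{X}|<\mf{s}$, every infinite set has an infinite subset $A$ which is split by no member of $\mc{X}$. If $X\in\mc{X}$ and $X\cap A$ is infinite, then $A\subseteq^*X$. So any single ultrafilter containing $A$ witnesses $A\in\mc{J}(\mc{X})$. This proves tallness.

Now let $A_n\in\mc{J}(\mc{X})$ for $n\in\om$, and let $\mc{X}'=\mc{X}\cap\{A_n:n\in\om\}^\perp$. For $X\in\mc{X}'$ choose $f_X\in\om^\om$ such that $X\cap A_n\subseteq f_X(n)$ for all $n$. As $|\mc{X}|<\mf{b}$, some $g$ eventually dominates every $f_X$. The pseudounion $A=\bigcup_n(A_n\setminus g(n))$ has finite intersection with each member of $\mc{X}'$. Therefore every $X\in\mc{X}$ meeting $A$ in an infinite set meets some $A_n$ in an infinite set. So the witnesses for the sets $A_n$, taken together, witness $A\in\mc{J}(\mc{X})$.
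\end{proof}

\begin{cor}\label{local}
If an ultrafilter $\mc{U}$ meets $\mc{J}(\mc{X})$, then there are ultrafilters $\mc{S}_n$ $(n\in\om)$ such that every $\mc{A}\subseteq\mc{X}$ approached by $\mc{U}$ has a member in $\bigcup_n\mc{S}_n$.
\end{cor}
\begin{proof}
Take the witnesses for a set $A\in\mc{U}\cap\mc{J}(\mc{X})$. If $\mc{U}$ approaches $\mc{A}$, then $A\notin\mc{A}^\perp$, that is, some $X\in\mc{A}$ meets $A$ in an infinite set.
\end{proof}

The second construction turns a ccc ideal into a P-ideal by restricting it. It is modelled on the classical observation that a closed P-set in a compact ccc space is open.

\begin{lem}\label{ccc}
Let $\mc{I}$ be a ccc ideal, and let $\mc{U}$ be an ultrafilter which approaches no countable subfamily of $\mc{I}$. Then $\mc{U}$ contains a tall ccc P-filter.
\end{lem}
\begin{proof}
Applying the assumption to one-element families, we see that $\mc{U}\cap\mc{I}=\emptyset$. The ideal $\mc{I}$ is tall, because every infinite set has uncountably many pairwise almost disjoint infinite subsets, and not all of them are in $\mc{I}^+$.

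Say that $X\in\mc{I}^+$ is {\em trapped} by a countable family $\mc{A}\subseteq\mc{I}$ if $X\cap Y\in\mc{I}$ for every $Y\in\mc{A}^\perp$. Say that $X$ is trapped if there is such an $\mc{A}$. Let $\mc{T}$ be a maximal family of trapped sets whose pairwise intersections are in $\mc{I}$. It is countable, and possibly empty.

For each $X\in\mc{T}$ fix a family $\mc{A}_X$ trapping it. Since $\mc{U}$ does not approach $\bigcup_{X\in\mc{T}}\mc{A}_X$, there is a $B\in\mc{U}$ which lies in every $\mc{A}_X^\perp$. Then $B\cap X\in\mc{I}$ for all $X\in\mc{T}$. By the maximality of $\mc{T}$,
\[ \tag{$\star$} \text{no subset of $B$ is trapped.}\]

Let $\mc{J}=\{X\subseteq\om:X\cap B\in\mc{I}\}$. This is a ccc ideal, it is tall because it includes $\mc{I}$, and it is disjoint from $\mc{U}$. It remains to show that $\mc{J}$ is a P-ideal.

Let $\mc{D}\subseteq\mc{J}$ be countable, and put $\mc{A}=\{D\cap B:D\in\mc{D}\}\subseteq\mc{I}$. Let $\mc{Y}$ be a maximal subfamily of $\mc{A}^\perp\cap\mc{I}^+$ whose pairwise intersections are in $\mc{I}$. It is countable, so by Fact \ref{perp} it has a pseudounion $Y\in\mc{A}^\perp$.

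We claim that $B\setminus Y\in\mc{I}$. Otherwise, by $(\star)$, there is a $Y'\in\mc{A}^\perp$ such that $Z=Y'\cap(B\setminus Y)\in\mc{I}^+$. Then $Z\in\mc{A}^\perp\cap\mc{I}^+$ is almost disjoint from all members of $\mc{Y}$, contradicting maximality.

Hence $\om\setminus(B\cap Y)\in\mc{J}$. This set is a pseudounion of $\mc{D}$, since $D\cap B\cap Y$ is finite for every $D\in\mc{D}$.
\end{proof}

\section{Covering under Martin's Axiom}\label{masec}

Suppose that $\mf{b}=\mf{s}=\mf{c}$ and $\mc{U}$ is P-remote. Then Corollary \ref{local} applies to every family of size less than $\mf{c}$. We will take a limit of the resulting countable sets of ultrafilters, and obtain a ccc ideal to which Lemma \ref{ccc} applies.

We use the following standard property of a weakly compact cardinal $\ka$ (see \cite{Ka}). For every family $\mc{H}$ of at most $\ka$ subsets of $\ka$, there is a proper $\ka$-complete filter on $\ka$ which contains all cobounded sets and, for each $H\in\mc{H}$, contains $H$ or $\ka\setminus H$.

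\begin{thm}\label{main}
Let $\ka$ be weakly compact, and let $\PP$ be a ccc forcing notion of size at most $\ka$ which forces $\mf{b}=\mf{s}=\mf{c}=\ka$. Then $\COV$ holds in $V^\PP$. More precisely, in $V^\PP$ every ultrafilter either is disjoint from $\mc{J}(\mc{X})$ for some $\mc{X}$ of size less than $\mf{c}$, or contains a tall ccc P-filter.
\end{thm}
\begin{proof}
By Lemma \ref{small}, the more precise statement implies $\COV$. Suppose that $p_0$ forces that $\dot{\mc{U}}$ is an ultrafilter meeting $\mc{J}(\mc{X})$ whenever $|\mc{X}|<\ka$. We show that $p_0$ forces that $\dot{\mc{U}}$ contains a tall ccc P-filter.

Fix a name for an enumeration of $\mc{P}(\om)$ in type $\ka$, and let $\dot{\mc{X}}_\al$ name the set of its first $\al$ terms. By Corollary \ref{local} there are names $\dot{\mc{S}}^\al_n$ ($\al<\ka$, $n\in\om$) for ultrafilters such that $p_0$ forces the following for every $\al$:
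\begin{equation}\label{hit}
\text{if $\mc{A}\subseteq\dot{\mc{X}}_\al$ and $\dot{\mc{U}}$ approaches $\mc{A}$, then }\mc{A}\cap\bigcup_{n\in\om}\dot{\mc{S}}^\al_n\neq\emptyset.
\end{equation}
For $p\leq p_0$, $n\in\om$, and a nice name $\dot{X}$ for a subset of $\om$, let
\[ T(p,\dot{X},n)=\big\{\al<\ka:\exists\;q\leq p\;\;q\Vdash\dot{X}\in\dot{\mc{S}}^\al_n\big\}.\]
There are at most $\ka^\om=\ka$ such sets. In $V$, fix a proper $\ka$-complete filter $\mc{W}$ on $\ka$ which contains the cobounded sets and decides each of them.

Let $G\ni p_0$ be generic, and work in $V[G]$. By the ccc, any family of fewer than $\ka$ members of $\mc{W}$ is included in such a family from $V$. Therefore
\begin{equation}\label{complete}
\text{the intersection of fewer than $\ka$ members of $\mc{W}$ includes a member of $\mc{W}$.}
\end{equation}
Define
\[ \mc{I}=\big\{X\subseteq\om:\forall\;n\in\om\;\exists\;W\in\mc{W}\;\forall\;\al\in W\;\;X\notin\mc{S}^\al_n\big\}.\]
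Since each $\mc{S}^\al_n$ is a non-principal ultrafilter, $\mc{I}$ is an ideal.

\begin{claim}
$\mc{U}$ approaches no countable subfamily of $\mc{I}$.
\end{claim}
\begin{proof}[Proof of the Claim.]
Let $\mc{A}\subseteq\mc{I}$ be countable. By \eqref{complete} there is a $W\in\mc{W}$ such that $\mc{A}\cap\mc{S}^\al_n=\emptyset$ for all $\al\in W$ and $n\in\om$. As $W$ is unbounded, $\mc{A}\subseteq\mc{X}_\al$ for some $\al\in W$. Now apply \eqref{hit}.
\end{proof}

The next claim adapts Prikry's argument that the ideal generated by a measure is $\sigma$-saturated in a ccc extension \cite{Pr}.

\begin{claim}
$\mc{I}$ is ccc.
\end{claim}
\begin{proof}[Proof of the Claim.]
Suppose that the sets $X_i\in\mc{I}^+$ ($i<\om_1$) have pairwise intersections in $\mc{I}$. Passing to an uncountable subfamily, we may assume that a single $n$ witnesses $X_i\notin\mc{I}$ for all $i$. That is,
\begin{itemize}
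\item[(a)] for every $i<\om_1$ and $W'\in\mc{W}$ there is an $\al\in W'$ with $X_i\in\mc{S}^\al_n$.
\end{itemize}
Applying \eqref{complete} to the witnesses for $X_i\cap X_j\in\mc{I}$, we find a $W\in\mc{W}$ such that
\begin{itemize}
\item[(b)] for every $\al\in W$ there is at most one $i$ with $X_i\in\mc{S}^\al_n$.
\end{itemize}
Back in $V$, fix a sequence $(\dot{X}_i)_{i<\om_1}$ of nice names and a condition $p\leq p_0$ forcing (a) and (b) for these names and for the same $n$ and $W$.

By (a), each $T(p,\dot{X}_i,n)$ meets every member of $\mc{W}$. Since $\mc{W}$ decides this set, it belongs to $\mc{W}$. Pick
\[ \al\in W\cap\bigcap_{i<\om_1}T(p,\dot{X}_i,n),\]
and for each $i$ pick $q_i\leq p$ forcing $\dot{X}_i\in\dot{\mc{S}}^\al_n$. By (b) the conditions $q_i$ are pairwise incompatible, which contradicts the ccc of $\PP$.
\end{proof}

By the two claims and Lemma \ref{ccc}, $\mc{U}$ contains a tall ccc P-filter.
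\end{proof}

\begin{cor}\label{macor}
If $\ka$ is weakly compact, then $\MA+\mf{c}=\ka+\COV$ holds in a ccc extension.
\end{cor}
\begin{proof}
The usual finite support iteration forcing $\MA+\mf{c}=\ka$ has size $\ka^{<\ka}=\ka$, and $\MA$ implies $\mf{b}=\mf{s}=\mf{c}$.
\end{proof}

\section{P-remote ultrafilters from square and diamond}\label{squaresec}

We now show that the large cardinal in Corollary \ref{macor} cannot be dropped. For a club $C$ in a limit ordinal $\be$, let $\acc(C)$ be the set of its limit points below $\be$.

\begin{definition}
Let $\ka>\om_1$ be regular. $\SD(\ka)$ is the statement that there are a stationary set $E\subseteq\{\be<\ka:\cf(\be)=\om\}$ and a sequence $(C_\be:\be<\ka$ limit$)$ such that
\begin{itemize}
\item[(i)] $C_\be$ is club in $\be$;
\item[(ii)] if $\al\in\acc(C_\be)$, then $\al\notin E$ and $C_\al=C_\be\cap\al$;
\item[(iii)] $\diamondsuit(E)$ holds.
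\end{itemize}
\end{definition}

As in the diamond constructions of \cite{KMZ} and \cite{BFV}, we guess a countable part of a P-ideal and make sure that the ultrafilter contains all of its pseudounions. The square sequence carries the construction through stages of uncountable cofinality.

\begin{thm}\label{remote}
If $\mf{p}=\mf{c}>\om_1$ and $\SD(\mf{c})$ holds, then there is a P-remote ultrafilter.
\end{thm}
\begin{proof}
Let $\ka=\mf{c}$, and fix $E$ and $(C_\be)$ as in the definition. No point of $E$ is a limit point of any $C_\be$. So for $\be\in E$ we may replace $C_\be$ by a cofinal set of order type $\om$ without affecting (i) and (ii). Fix a $\diamondsuit(E)$-sequence $(D_\be)_{\be\in E}$ and an enumeration $[\om]^\om=\{Z_\xi:\xi<\ka\}$.

By recursion on $\be<\ka$ we choose infinite sets $X^\be_n\subseteq\om$ ($n\in\om$) such that
\begin{itemize}
\item[(1)] if $\al<\be$, then $X^\be_n\subseteq^*X^\al_n$ for all but finitely many $n$;
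\item[(2)] if $\be$ is a limit ordinal and $\al\in\acc(C_\be)$, then $X^\be_n\subseteq^*X^\al_n$ for all $n$.
\end{itemize}
Let $X^0_n=\om$ and $X^{\be+1}_n=X^\be_n$. For a limit ordinal $\be$ there are two cases.

\smallskip
\underline{Case I}: $\acc(C_\be)$ is cofinal in $\be$. If $\al<\al'$ are in $\acc(C_\be)$, then $\al\in\acc(C_{\al'})$ by (ii). So by (2), for each $n$ the sequence $(X^\al_n:\al\in\acc(C_\be))$ is $\subseteq^*$-descending. Since $\be<\mf{p}$, it has an infinite pseudointersection $X^\be_n$. Then (2) holds at $\be$, and (1) follows.

\smallskip
\underline{Case II}: $\acc(C_\be)$ is bounded in $\be$. Then $\cf(\be)=\om$. Note that every $\be\in E$ falls under this case. Choose an increasing sequence $(\be_j)_{j\in\om}$ cofinal in $\be$, with $\be_0=\max\acc(C_\be)$ if $\acc(C_\be)\neq\emptyset$. Let $j(n)$ be the largest $j\leq n$ such that
\[ X^{\be_j}_n\subseteq^*X^{\be_i}_n\quad\text{for all } i\leq j.\]
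By (1), $j(n)\to\infty$. Put $Y_n=X^{\be_{j(n)}}_n$.

Any choice of infinite sets $X^\be_n\subseteq Y_n$ satisfies (1) and (2). For (1), given $\al<\be$, take $i$ with $\al<\be_i$. Then $Y_n\subseteq^*X^{\be_i}_n\subseteq^*X^\al_n$ for all large $n$. For (2), we have $Y_n\subseteq^*X^{\be_0}_n$ for all $n$, and $\acc(C_\be)\subseteq\acc(C_{\be_0})\cup\{\be_0\}$ whenever $\acc(C_\be)\neq\emptyset$.

If $\be\in E$ and each $Y_n$ has a subset of the form $Z_\xi$ with $\xi\in D_\be$, let $X^\be_n$ be such a subset. Otherwise let $X^\be_n=Y_n$.

\smallskip
This completes the recursion. By (1),
\[ \mc{F}=\big\{A\subseteq\om:\exists\;\be<\ka\;\forall^\infty\;n\;\;X^\be_n\subseteq^*A\big\}\]
is a proper filter containing the cofinite sets. We show that $\mc{F}$ meets every tall P-ideal $\mc{J}$. Then every ultrafilter extending $\mc{F}$ is P-remote.

Let $D=\{\xi<\ka:Z_\xi\in\mc{J}\}$. As $\mc{J}$ is tall and $\ka$ is regular, club many $\be$ have the following property: for all $\al<\be$ and $n\in\om$ there is a $\xi\in D\cap\be$ with $Z_\xi\subseteq X^\al_n$. Pick such a $\be\in E$ with $D_\be=D\cap\be$.

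At stage $\be$, each $Y_n$ was of the form $X^\al_n$ with $\al<\be$. Hence we chose $X^\be_n\in\mc{J}$ for all $n$. Any pseudounion of $\{X^\be_n:n\in\om\}$ in $\mc{J}$ belongs to $\mc{F}$.
\end{proof}

Together with Theorem \ref{main}, this determines when $\COV$ holds in the usual models of $\MA$ over $L$.

\begin{cor}\label{Lcor}
Assume $V=L$. Let $\ka>\om_1$ be regular, and let $\PP$ be a ccc forcing notion of size at most $\ka$ which forces $\mf{p}=\mf{c}=\ka$. Then $\COV$ holds in $L^\PP$ iff $\ka$ is weakly compact in $L$.
\end{cor}
\begin{proof}
If $\ka$ is weakly compact, apply Theorem \ref{main}. If it is not, then $\SD(\ka)$ holds in $L$ by Jensen's theorems (see \cite{Je} and \cite[Ch. III, IV, VII]{De}). By Theorem \ref{remote}, it suffices to check that $\PP$ preserves $\SD(\ka)$, and only $\diamondsuit(E)$ needs an argument.

We may assume that $\PP\subseteq\ka$ and that the diamond sequence $(D_\be)_{\be\in E}$ guesses subsets of $\ka\times\ka$. View a nice name for $Z\subseteq\ka$ as a set $\dot{Z}=\bigcup_{\xi<\ka}\{\xi\}\times A_\xi$, where the $A_\xi$ are countable antichains. For club many $\be$ we have $A_\xi\subseteq\be$ for all $\xi<\be$. If such a $\be$ satisfies $D_\be=\dot{Z}\cap(\be\times\be)$, then $D_\be$ is a name for $Z\cap\be$. Every club of the extension includes a club from $L$, so the evaluations of the sets $D_\be$ form a $\diamondsuit(E)$-sequence.
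\end{proof}

For arbitrary models we need two results on diamond. Let $\lam$ be an uncountable cardinal with $2^\lam=\lam^+$, and let $S=\{\be<\lam^+:\cf(\be)=\om\}$. If $\cf(\lam)>\om$, then $\diamondsuit(S)$ holds by Shelah \cite{Sh}. If $\cf(\lam)=\om$ and $\square^*_\lam$ holds, then $\diamondsuit(S)$ holds by Zeman \cite{Ze}. Recall that $\square_\lam$ implies $\square^*_\lam$.

\begin{cor}\label{lower}
Assume $\mf{p}=\mf{c}>\om_1$.
\begin{itemize}
\item[(a)] If $\mf{c}=\lam^+$ and $\square_\lam$ holds, then $\COV$ fails.
\item[(b)] If $\COV$ holds, then $\mf{c}$ is inaccessible in $L$.
\end{itemize}
\end{cor}
\begin{proof}
(a): We derive $\SD(\mf{c})$ by a standard argument. Since $\lam<\mf{p}$, we have $2^\lam=\mf{c}=\lam^+$, and so $\diamondsuit(S)$ holds. Let $(C_\be)$ be a $\square_\lam$-sequence, and for $\nu\leq\lam$ let $S_\nu=\{\be\in S:\otp(C_\be)=\nu\}$.

Then $\diamondsuit(S_\nu)$ holds for some $\nu$. To see this, take a diamond sequence on $S$ guessing subsets of $(\lam+1)\times\lam^+$. Suppose that for every $\nu$ its $\nu$-th sections fail to guess some set $Z_\nu$ at all points of $S_\nu$ in some club. Then $\bigcup_\nu\{\nu\}\times Z_\nu$ is guessed at no point of the intersection of these $\lam$ many clubs, a contradiction.

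Fix such a $\nu$ and let $E=S_\nu$. Whenever $\otp(C_\be)>\nu$, remove the first $\nu+1$ elements of $C_\be$. Let $\al$ be a limit point of the new $C_\be$. The original $C_\al$ has order type less than $\nu$ if $C_\be$ was left unchanged, and greater than $\nu$ otherwise. In both cases $\al\notin E$, and the new sets satisfy $C_\al=C_\be\cap\al$. Now apply Theorem \ref{remote}.

(b): The cardinal $\mf{c}=\mf{p}$ is regular. If it is not inaccessible in $L$, then it is a successor cardinal in $L$. In that case $\mf{c}=\lam^+$ for some uncountable $\lam$, and Jensen's square sequence from $L$ yields $\square_\lam$ (see \cite{De}). This contradicts (a).
\end{proof}

Thus the consistency strength of $\MA+\neg\CH+\COV$ lies between an inaccessible and a weakly compact cardinal.

\section{Covering in the random model}\label{randomsec}

Without Martin's Axiom, $\COV$ can be forced over any ground model by a measure algebra, and only $\om_2$ many P-sets are needed.

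Let $\ka\geq\om_2$, and let $r=(r_\xi)_{\xi<\ka}\in(2^\om)^\ka$ be generic over $V$ for the measure algebra of $(2^\om)^\ka$. Write $\mu$ for the usual measure on $2^\om$. We use the following standard facts (see \cite[Ch. 3]{BJ}).
\begin{itemize}
\item[(R1)] If $S\subseteq\ka$ is in $V$, then every real of $V[r\res S]$ belongs to $V[r\res S']$ for some countable $S'\subseteq S$ in $V$.
\item[(R2)] If $a\subseteq\ka$ is finite, then $r\res a$ is random over $V[r\res(\ka\setminus a)]$ for the product measure on $(2^\om)^a$. Every real of $V[r]$ is the value at $r\res a$ of a Borel function coded in that model.
\end{itemize}

For a Borel function $F:2^\om\to\mc{P}(\om)$ let
\[ p_F(k)=\mu\big(\{x\in 2^\om:k\in F(x)\}\big),\]
and call $F$ {\em thin} if $p_F\in\ell_2$. Both $p_F$ and thinness are absolute. For $\xi<\ka$ let $V_\xi=V[r\res(\ka\setminus\{\xi\})]$, and in $V[r]$ define
\[ \mc{J}_\xi=\big\{F(r_\xi):F\text{ is a thin Borel function coded in }V_\xi\big\}.\]

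\begin{lem}\label{thin}
In $V[r]$, each $\mc{J}_\xi$ is a tall P-ideal.
\end{lem}
\begin{proof}
Set operations on Borel functions are understood pointwise. Constant functions with a finite value are thin, and $p_{F\cup H}\leq p_F+p_H$. If $F$ is thin and $Y\subseteq F(r_\xi)$, then $Y=H(r_\xi)$ for some $H$ coded in $V_\xi$ by (R2), and $H\cap F$ is a thin function with the same value at $r_\xi$. If $F(r_\xi)=\om$, then $\{x:F(x)=\om\}$ has positive measure, so $F$ is not thin. Hence $\mc{J}_\xi$ is an ideal.

\smallskip
Let $\mc{D}\subseteq\mc{J}_\xi$ be countable. Since $V[r]$ is a ccc extension of $V_\xi$, there is a sequence $(F_n)_{n\in\om}\in V_\xi$ of codes of thin functions such that $\mc{D}\subseteq\{F_n(r_\xi):n\in\om\}$. In $V_\xi$ choose $m_n$ such that the restriction of $p_{F_n}$ to $\om\setminus m_n$ has $\ell_2$-norm at most $2^{-n}$, and let
\[ F(x)=\bigcup_{n\in\om}\big(F_n(x)\setminus m_n\big).\]
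Then $\|p_F\|_2\leq\sum_n2^{-n}$. So $F(r_\xi)\in\mc{J}_\xi$ is a pseudounion of $\mc{D}$.

\smallskip
For tallness, let $X=F(r_\xi)$ be infinite, with $F$ coded in $V_\xi$. We may assume that all values of $F$ are infinite. Working in $V_\xi$, choose consecutive finite intervals $I_j$ ($j\in\om$) partitioning $\om$ such that
\[ B_j=\big\{x:|F(x)\cap I_j|\geq 2^j\big\}\]
has measure at least $1-2^{-j}$. For each $a\subseteq I_j$ with $|a|\geq 2^j$, split $\{x:F(x)\cap I_j=a\}$ into Borel sets $B_{j,a,k}$ ($k\in a$) of equal measure. Define
\[ H(x)=\big\{k\in\om:x\in B_{j,a,k}\text{ for some $j$ and $a$}\big\}.\]
Then $H(x)\subseteq F(x)$. The set $H(x)\cap I_j$ has exactly one element if $x\in B_j$, and is empty otherwise. Thus $\sum_{k\in I_j}p_H(k)\leq 1$. Moreover $p_H(k)\leq 2^{-j}$ for $k\in I_j$. It follows that
\[ \sum_{k\in\om}p_H(k)^2\leq\sum_{j\in\om}2^{-j},\]
so $H$ is thin. By the Borel--Cantelli lemma, $r_\xi\in B_j$ for all but finitely many $j$. Hence $H(r_\xi)$ is an infinite subset of $X$ in $\mc{J}_\xi$.
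\end{proof}

\begin{thm}\label{random}
In $V[r]$, every ultrafilter contains $\mc{J}_\xi^*$ for some $\xi<\om_2$. In particular, $\om^*$ is covered by $\om_2$ nowhere dense closed P-sets.
\end{thm}
\begin{proof}
Work in $V[r]$, and suppose that an ultrafilter $\mc{U}$ meets $\mc{J}_\xi$ for every $\xi<\om_2$. Choose thin functions $F_\xi$, coded in $V_\xi$, with $F_\xi(r_\xi)\in\mc{U}$. By (R1), $F_\xi$ is coded in $V[r\res S_\xi]$ for some countable $S_\xi\subseteq\ka\setminus\{\xi\}$ from $V$.

Pick $\eta\in\om_2\setminus\big(\om_1\cup\bigcup_{\xi<\om_1}S_\xi\big)$, and then pick $\xi\in\om_1\setminus S_\eta$. Both $F_\xi$ and $F_\eta$ are coded in $W=V[r\res(\ka\setminus\{\xi,\eta\})]$. By the Cauchy--Schwarz inequality,
\[ \sum_{k\in\om}(\mu\times\mu)\big(\{(x,y):k\in F_\xi(x)\cap F_\eta(y)\}\big)=\sum_{k\in\om}p_{F_\xi}(k)\,p_{F_\eta}(k)<\infty.\]
So the set of pairs $(x,y)$ for which $F_\xi(x)\cap F_\eta(y)$ is infinite is a null set coded in $W$. By (R2), the pair $(r_\xi,r_\eta)$ is random over $W$. Therefore $F_\xi(r_\xi)$ and $F_\eta(r_\eta)$ are almost disjoint members of $\mc{U}$, a contradiction.
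\end{proof}

\begin{rem}
The bound $\ka\geq\om_2$ is optimal. Adding at most $\om_1$ random reals preserves $\CH$, and then $\COV$ fails by Theorem \ref{kmm}. Together with the theorem of Dow and Guzm\'an, Theorem \ref{random} shows that $\COV$ distinguishes the Cohen model from the random model.
\end{rem}

\section{Towers and non-meager P-filters}\label{nonmeager}

There are two natural strengthenings of $\COV$: that every ultrafilter contains a tower, and that every ultrafilter contains a non-meager P-filter. Both are consistent (see \cite{BFV} and \cite{KMZ}).

The first fails in the model of Corollary \ref{macor}, by Theorem \ref{kmm}. We show that the second fails there as well, and also in the random model over $\CH$. The proof applies the interleaving method familiar from constructions of remote points, and from \cite{KMM}, to a scale instead of a $\pi$-base.

\begin{prop}\label{psm}
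If $\mf{b}=\mf{d}$, then some ultrafilter contains no non-meager P-filter.
\end{prop}
\begin{proof}
Say that an interval partition $\Pi'$ dominates $\Pi$ if all but finitely many intervals of $\Pi'$ include an interval of $\Pi$. Since $\mf{b}=\mf{d}$, there are interval partitions $\Pi_\al$ ($\al<\mf{b}$) such that $\Pi_\be$ dominates $\Pi_\al$ for $\al<\be$, and every interval partition is dominated by some $\Pi_\al$ (see \cite[Thm. 2.10]{Bl}). Say that $\al$ {\em captures} $X\subseteq\om$ if $X$ meets all but finitely many intervals of $\Pi_\al$. In that case $X$ is infinite, and every larger ordinal below $\mf{b}$ captures $X$ too.

Let $\mc{J}$ be a non-meager P-ideal. By Talagrand's theorem (see \cite[Thm. 4.1.2]{BJ}), for every $\al$ some $A_\al\in\mc{J}$ includes infinitely many intervals of $\Pi_\al$. Choose $h(\al)>\al$ such that all but finitely many intervals of $\Pi_{h(\al)}$ include one of these. If $\al$ captures $X$, then $h(\al)$ captures $X\cap A_\al$.

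Let $\al(\mc{J},0)=0$, $\al(\mc{J},n+1)=h(\al(\mc{J},n))$, and $A(\mc{J},n)=A_{\al(\mc{J},n)}$. Let $B(\mc{J})\in\mc{J}$ be a pseudounion of the sets $A(\mc{J},n)$. It suffices to show that any finitely many of the sets $B(\mc{J})$ have infinite intersection, since an ultrafilter containing all of them is as required.

Given $m$ non-meager P-ideals, list them as $\mc{J}_0,\dots,\mc{J}_{m-1}$, choosing $\mc{J}_n$ at step $n$ so that
\[ \al(\mc{J}_n,n+1)\leq\al(\mc{J}_i,n+1)\quad\text{whenever } n\leq i<m.\]
Put $X_0=\om$ and $X_{n+1}=X_n\cap A(\mc{J}_n,n)$. If $\al(\mc{J}_n,n)$ captures $X_n$, then $\al(\mc{J}_n,n+1)$ captures $X_{n+1}$, and hence so does $\al(\mc{J}_i,n+1)$ for $n<i<m$. By induction, $X_m$ is captured by some ordinal, so it is infinite. Finally, $X_m\subseteq^*B(\mc{J}_n)$ for every $n<m$.
\end{proof}

In particular, the first alternative in Theorem \ref{main} really occurs under $\MA$. Indeed, ccc filters are non-meager by Talagrand's theorem, so the ultrafilter of Proposition \ref{psm} contains no ccc P-filter.

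\section{Remaining questions}\label{questions}

The proof of Theorem \ref{main} uses a $\sigma$-saturation argument, and the continuum in that model is weakly inaccessible. By Corollary \ref{lower}, $\MA+\mf{c}=\om_2+\COV$ implies the failure of $\square_{\om_1}$. We do not know whether this theory is consistent. In particular, the following problem is still open.

\begin{que} (\cite[Problem 46]{DG})
Does $\mathrm{PFA}$ imply that there is a P-remote ultrafilter?
\end{que}

Corollary \ref{Lcor} suggests that the lower bound in Corollary \ref{lower} can be raised.

\begin{que}
Does $\MA+\neg\CH+\COV$ imply that $\mf{c}$ is weakly compact in $L$?
\end{que}

Finally, the argument of Section \ref{randomsec} produces tall P-filters, but not towers.

\begin{que}
Does every ultrafilter contain a tower in the random model?
\end{que}

\end{document}
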